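\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Vs}{\mathcal V_{\mathrm s}}
\newcommand{\NN}{\mathbb N}
\newcommand{\hc}{\odot}
\newcommand{\of}{\circ}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\lhom}{\triangleleft}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pto}{\mathrel{\ooalign{\hfil$\mapstochar\mkern5mu$\hfil\cr$\to$\cr}}}
\newcommand{\Prof}{\mathsf{Prof}}
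\newcommand{\enProf}[1]{#1\textup-\mathsf{Prof}}
\newcommand{\rcProm}{T\textup-\mathsf{Prom}_{\textup{rc}}}
\newcommand{\cAlg}{T\textup-\mathsf{Alg}_{\textup c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cl}{cl}

\title{Algebraic weighted colimits:\\ arbitrary monads and necessary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg has shown that, for a right suitable normal monad $T$ on a closed equipment, colimits weighted by right colax $T$-promorphisms lift to colax $T$-algebras. We remove both the suitability and the closedness: right colax promorphisms can be defined for every normal monad on every equipment, and the forgetful functor then creates all weighted colimits.

We go on to prove two converses. Firstly, under mild conditions, the forgetful functor also preserves weighted colimits. Secondly, for enriched categories, the weights whose colimits lift are precisely those that admit a right colax structure, and left Kan extensions along a morphism lift precisely if that morphism is exact. This holds for right suitable monads, and also for pseudoalgebras over pseudomonads, with no condition on the multiplication and unit. The ideal monad on ordered sets shows that the second converse fails for general normal monads.
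\end{abstract}

\section*{Introduction}

This paper concerns the main theorem of Koudenburg's thesis \cite{Kou13}, on the lifting of colimits to algebras. Its prototype is a result of Getzler \cite{Get09}. Suppose that $j\colon A \to B$ is a symmetric monoidal functor for which the canonical maps
\begin{equation}\label{eq:getzler}
 \int^{y_1, \dotsc, y_n} A(x, y_1 \otimes \dotsb \otimes y_n) \times \prod_{i} B(jy_i, z_i) \to B(jx, z_1 \otimes \dotsb \otimes z_n)
\end{equation}
are bijective. Then left Kan extension along $j$ takes symmetric monoidal functors, with suitably cocomplete target, to symmetric monoidal functors.

In \cite{Kou13} categories are replaced by the objects of an equipment $\K$, monoidal structures by colax algebra structures $a\colon TA \to A$ and $b\colon TB \to B$ for a monad $T$ on $\K$, and $j$ by a promorphism $J\colon A \pto B$ that serves as a weight. The part of the inverse of \eqref{eq:getzler} is played by a coherent cell
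\[
 \bar J\colon J \hc B(\id, b) \Rar A(\id, a) \hc TJ,
\]
which need not be invertible. A promorphism with such a cell is called `right colax'. These are the horizontal morphisms of a double category $\rcProm$, whose vertical morphisms are the colax morphisms of algebras.

\begin{ntheorem}[{Koudenburg \cite[Theorem 4.32]{Kou13}}]
If $\K$ is closed and $T$ is normal and right suitable, then all weighted colimits lift along the forgetful functor $U^T\colon \rcProm \to \K$. If moreover $\bar J$ is invertible, $d\colon A \to M$ is a pseudomorphism and the canonical cell $\colim_{TJ}(m \of Td) \Rar m \of T(\colim_J d)$ is invertible, then the lift of $\colim_J d$ is a pseudomorphism.
\end{ntheorem}

Here `right suitable' is a Beck--Chevalley condition on the multiplication and unit of $T$. It is used already in stating the axioms for $\bar J$, and it excludes the ultrafilter monad as well as the monad for finite coproducts.

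Later work by Koudenburg \cite{Kou15a, Kou15b} and Weber \cite{Web16} does without closedness. It treats lax promorphisms, or morphisms $j$, whose structure cell is assumed to be exact in the manner of \eqref{eq:getzler}, and does not treat general right colax weights. Two questions remain: does the theorem above need any hypothesis on $T$, and are the conditions on the weight necessary?

\subsection*{The results}

The following summarises Theorems \ref{thm:creation}, \ref{thm:preservation} and \ref{thm:weights} and Corollary \ref{cor:exact}.

\begin{ntheorem}
Let $T$ be any normal monad on any equipment $\K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a double category $\rcProm$, equal to Koudenburg's when $T$ is right suitable, and $U^T\colon \rcProm \to \K$ creates all weighted colimits.
\item The functor $U^T$ preserves colimits weighted by $J\colon A \pto B$ provided that the unitor of $B$ is invertible and that either $T$ is right suitable or $\K = \Prof$.
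\end{enumerate}
Suppose next that $\K = \enProf\V$, that $T$ preserves smallness and that $A$ and $B$ are small colax algebras. Assume either that $T$ is right suitable, or that $T$ is a pseudomonad and $A$ and $B$ are pseudoalgebras.
\begin{enumerate}[label=\textup{(\roman*)}, start=3]
\item A small profunctor $J\colon A \pto B$ admits a right colax structure if and only if every $J$-weighted colimit of a colax morphism admits a colax structure.
\item A colax morphism $j\colon A \to B$ is exact if and only if every weighted left Kan extension of a colax morphism along $j$ lifts to a left Kan extension of colax morphisms.
\end{enumerate}
\end{ntheorem}

One would like (iii) and (iv) to hold for all normal monads, like (i). They do not: Example~\ref{ex:ideal} is a counterexample to both, in which the monad satisfies the half of right suitability that concerns the multiplication. For categories enriched in a quantale we find the correct criterion under either half (Proposition~\ref{prop:quantale}). For monads that meet none of these hypotheses we have no description of the weights that lift. A comparison with earlier results is given in Section~\ref{sec:comparison}.

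\subsection*{The idea}

Write $SJ = A(\id, a) \hc TJ$; for monoidal categories this is Day convolution. Whatever $T$ is, there is a span
\[
 (SJ)(\id, \mu) \xLeftarrow{\ p\ } S_2J \xRightarrow{\ q\ } SSJ,
\]
and the two sides of the associativity axiom for $\bar J$ land in its two ends. Right suitability makes $p$ invertible, so that they can be compared. We ask instead that they agree in every cocone on the span. This is enough for (i), because the colimit of a colax morphism supplies such a cocone.

For (iii) and (iv) we need a single diagram whose colimit detects $\bar J$. When $p$ is invertible, presheaves on $A$ form a colax algebra and the Yoneda embedding will do. For a pseudomonad and a pseudoalgebra it is $q$ that is invertible. Presheaves then form a \emph{lax} algebra, which is not an admissible target. In that case we use copresheaves on the free algebras $TB$ and $T^2B$, glued together along all the candidates for $\bar J$ at once.

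\section{Right colax promorphisms}\label{sec:promorphisms}

In this section we define right colax promorphisms for an arbitrary normal monad and show that they form a double category. The first subsection contains nothing new.

\subsection{Equipments, monads and algebras}

We use the terminology of \cite{Kou13}. Throughout $\K$ is an equipment, that is a pseudo double category in which every vertical morphism $g$ has a companion $g_*$ and a conjoint $g^*$. Horizontal composition $\hc$ is written in diagrammatic order and has units $U_A$; associators and unitors are suppressed. A cell with vertical source $f$ and vertical target $g$ is said to have \emph{sides} $(f, g)$. We write $\of$ for the vertical composition of arbitrary cells. Composition in the hom-categories of the horizontal bicategory and of the vertical $2$-category is denoted by a dot, and read from right to left.

Also $T = (T, \mu, \eta)$ is a \emph{normal monad} on $\K$. Thus $T$ preserves horizontal units, and preserves horizontal composites up to coherent cells $T_\hc\colon TJ \hc TH \Rar T(J \hc H)$. It is a \emph{pseudomonad} if these are invertible. Where an object $X$ is understood we write $\mu$, $\eta$ for $\mu_X$, $\eta_X$ and $\mu'$, $\eta'$ for $\mu_{TX}$, $\eta_{TX}$.

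For $K\colon A \pto Y$ and $g\colon X \to Y$ we abbreviate the restriction $K(\id, g) = K \hc g^*$ to $K[g]$. Likewise we write $\psi[g]$ for the restriction of a horizontal cell $\psi$, and $K[\chi]\colon K[g] \Rar K[g']$ for the cell induced by a vertical cell $\chi\colon g \Rar g'$. The expression $TK[h]$ means $(TK)[h]$, and similarly for other operators. We use the following facts, which go back to Shulman \cite{Shu08} and to Grandis and Par\'e; see Propositions 1.12, 1.23, 1.24, 3.3 and 3.7 of \cite{Kou13}.
\begin{itemize}[label=-]
\item There is a cartesian cell $K[g] \Rar K$ with sides $(\id, g)$, denoted $\eps_g$ when $K$ is a unit, and an opcartesian cell $J \Rar f^* \hc J$ with sides $(f, \id)$. Hence cells $\phi\colon J \Rar K$ with sides $(f,g)$ correspond to horizontal cells $\rho\phi\colon f^* \hc J \Rar K[g]$, compatibly with both compositions. One calls $\phi$ \emph{right invertible} if $\rho\phi$ is invertible.
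\item The functor $T$ preserves companions, conjoints and cartesian cells. In particular the compositor $TK[Tg] \Rar T(K[g])$ is invertible. Each cell $\mu_{g^*}$ is right invertible.
\end{itemize}
We identify $TK[Tg]$ with $T(K[g])$, and $K[g][h]$ with $K[gh]$. The monad $T$ is \emph{right suitable} if all cells $\mu_K$ and $\eta_K$ are right invertible.

A \emph{colax algebra} $(A, a, \alpha, \alpha_0)$ has an associator $\alpha\colon a\mu \Rar a\,Ta$ and a unitor $\alpha_0\colon a\eta \Rar \id$ satisfying
\begin{equation}\label{eq:algebra}
 \alpha\, T^2a \cdot \alpha\mu' = a\,T\alpha \cdot \alpha\, T\mu, \qquad \alpha_0 a \cdot \alpha\eta' = \id_a = a\,T\alpha_0 \cdot \alpha\, T\eta.
\end{equation}
It is a \emph{pseudoalgebra} if both are invertible. Further colax algebras are denoted $(B, b, \beta, \beta_0)$, $(C, c, \gamma, \gamma_0)$ and $(M, m, \nu, \nu_0)$, while $TX$ always carries the free strict structure $\mu$. A \emph{colax structure} on $d\colon A \to M$ is a vertical cell $\bar d\colon da \Rar m\,Td$ satisfying
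\begin{equation}\label{eq:morphism}
 \nu\, T^2d \cdot \bar d\mu = m\,T\bar d \cdot \bar d\, Ta \cdot d\alpha, \qquad \nu_0 d \cdot \bar d\eta = d\alpha_0.
\end{equation}
It makes $d$ a \emph{colax morphism}, and a \emph{pseudomorphism} if it is invertible. A vertical cell $\chi\colon d \Rar d'$ is a \emph{$T$-cell} if $\bar d' \cdot \chi a = m\,T\chi \cdot \bar d$. We write $\cAlg$ for the resulting $2$-category.

\subsection{The double category}

Given a colax algebra $A$ and any promorphism $K\colon A \pto X$ we put
\[
 SK = a^* \hc TK, \qquad S_2K = (a\mu)^* \hc T^2K, \qquad S_0K = (a\eta)^* \hc K,
\]
and denote by $\kappa\colon TK \Rar SK$ the opcartesian cell, with sides $(a, \id)$. The cells $\sigma = a^* \hc T_\hc\colon SK \hc TH \Rar S(K \hc H)$ are natural and associative, and they identify $SK[Tg]$ with $S(K[g])$. There are two spans of horizontal cells
\[
 SK[\mu] \xLeftarrow{\ p\ } S_2K \xRightarrow{\ q\ } SSK \qquad\text{and}\qquad SK[\eta] \xLeftarrow{\ p_0\ } S_0K \xRightarrow{\ q_0\ } K,
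\]
given by
\[
 p = a^* \hc \rho\mu_K, \quad q = \sigma \cdot (U_A[\alpha] \hc T^2K), \quad p_0 = a^* \hc \rho\eta_K, \quad q_0 = U_A[\alpha_0] \hc K.
\]
In the formula for $q$ we have used $U_A[a\,Ta] = S(a^*)$. We add $K$ as a subscript where needed. All four cells are natural in $K$ and commute with restriction; for instance $p_{K[g]} = p_K[T^2g]$. For $K = U_A$ the cells $p$ and $p_0$ are identities, while $q = U_A[\alpha]$ and $q_0 = U_A[\alpha_0]$.

Consider any two spans of horizontal cells $P \xLeftarrow{p} W \xRightarrow{q} Q$ and $P \xLeftarrow{s} Z \xRightarrow{t} Q$ with the same ends. We write $(p, q) \vdash (s, t)$ if
\[
 u \cdot (L \hc p \hc N) = v \cdot (L \hc q \hc N) \quad\text{implies}\quad u \cdot (L \hc s \hc N) = v \cdot (L \hc t \hc N)
\]
for all promorphisms $L$, $N$ and all horizontal cells $u$, $v$ for which this makes sense. If $\K$ has local pushouts that are preserved by $\hc$, as $\enProf\V$ does, this says that $s$ and $t$ agree in the pushout of $p$ and $q$.

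The relation $\vdash$ is transitive, and $(p,q) \vdash (p \cdot w, q \cdot w)$ for every $w$. It is preserved by $L \hc - \hc N$, and $(p,q) \vdash (s,t)$ implies $(x \cdot p, y \cdot q) \vdash (x \cdot s, y \cdot t)$ for all $x$ and $y$. If $p$ is invertible then $(p,q) \vdash (s,t)$ is equivalent to $t = q \cdot p^{-1} \cdot s$. If $q$ is invertible then it is equivalent to $s = p \cdot q^{-1} \cdot t$.

\begin{definition}\label{def:rc}
Let $A$ and $B$ be colax algebras and $J\colon A \pto B$ a promorphism. For a horizontal cell $\bar J\colon J[b] \Rar SJ$ put
\[
 s = \bar J[\mu], \qquad t = S\bar J \cdot \bar J[Tb] \cdot J[\beta], \qquad s_0 = \bar J[\eta], \qquad t_0 = J[\beta_0].
\]
We call $\bar J$ a \emph{right colax structure} on $J$ if $(p_J, q_J) \vdash (s, t)$ and $(p_{0,J}, q_{0,J}) \vdash (s_0, t_0)$.
\end{definition}

If $T$ is right suitable then the axioms read $t = q \cdot p^{-1} \cdot s$ and $t_0 = q_0 \cdot p_0^{-1} \cdot s_0$, which are those of \cite[Definition 4.13]{Kou13}.

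We keep the notion of cell of \cite[Definition 4.19]{Kou13}. For a colax morphism $f\colon A \to C$ let $\rho_1\bar f\colon a^* \Rar c^*$ be the cell with sides $(f, Tf)$ that corresponds to $\bar f$. A cell $\phi\colon J \Rar K$ between right colax promorphisms, whose sides $(f,g)$ are colax morphisms, is a \emph{$T$-cell} if
\begin{equation}\label{eq:Tcell}
 (\rho_1\bar f \hc T\phi) \of \bar J = \bar K \of (\phi \hc \rho_1\bar g).
\end{equation}

Given a right colax $J\colon A \pto B$ and any $H\colon B \pto X$ we write
\[
 \tau_H = \sigma \cdot (\bar J \hc TH)\colon J \hc SH \Rar S(J \hc H).
\]
These cells are natural in $H$, and the associativity of $T_\hc$ gives
\begin{equation}\label{eq:tau}
 \tau_{H \hc H'} \cdot (J \hc \sigma) = \sigma \cdot (\tau_H \hc TH').
\end{equation}
In particular $\tau_{H[g]} = \tau_H[Tg]$.

\begin{lemma}\label{lem:composite}
For $J$ right colax and $H$ arbitrary we have
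\begin{align*}
 (p_{J \hc H},\ q_{J \hc H}) &\vdash \bigl(\tau_H[\mu] \cdot (J \hc p_H),\ S\tau_H \cdot \tau_{SH} \cdot (J \hc q_H)\bigr), \\
 (p_{0, J \hc H},\ q_{0, J \hc H}) &\vdash \bigl(\tau_H[\eta] \cdot (J \hc p_{0,H}),\ J \hc q_{0,H}\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Consider the cells
\begin{align*}
 x &= \sigma[\mu] \cdot (SJ \hc \rho\mu_H)\colon SJ[\mu] \hc T^2H \Rar S(J \hc H)[\mu], \\
 y &= S\sigma \cdot \sigma\colon SSJ \hc T^2H \Rar SS(J \hc H), \\
 z &= (a\mu)^* \hc (T^2)_\hc\colon S_2J \hc T^2H \Rar S_2(J \hc H).
\end{align*}
Since $\mu$ is compatible with compositors we have $x \cdot (p_J \hc T^2H) = p_{J \hc H} \cdot z$. Since $T_\hc$ is natural and associative we have $y \cdot (q_J \hc T^2H) = q_{J \hc H} \cdot z$. Together with the first axiom for $\bar J$ this gives
\[
 (p_{J \hc H},\ q_{J \hc H}) \vdash \bigl(x \cdot (s \hc T^2H),\ y \cdot (t \hc T^2H)\bigr).
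\]
Now $x \cdot (s \hc T^2H) = \tau_H[\mu] \cdot (J \hc p_H)$ by the interchange law. Applying \eqref{eq:tau} to $SH = b^* \hc TH$, and then the naturality of $\sigma$, we also find
\[
 S\tau_H \cdot \tau_{SH} \cdot (J \hc q_H) = S\sigma \cdot S(\bar J \hc TH) \cdot \sigma \cdot \bigl((\bar J[Tb] \cdot J[\beta]) \hc T^2H\bigr) = y \cdot (t \hc T^2H).
\]
This proves the first relation. The second follows in the same way, taking $x = \sigma[\eta] \cdot (SJ \hc \rho\eta_H)$ and identities for $y$ and $z$.
\end{proof}

\begin{proposition}\label{prop:double}
Colax algebras, colax morphisms, right colax promorphisms and $T$-cells form a pseudo double category $\rcProm$. The unit $U_A$ carries the identity of $a^*$, and $J \hc H$ carries $\tau_H \cdot (J \hc \bar H)$.
\end{proposition}
\begin{proof}
For $U_A$ we have $(s,t) = (p,q)$ and $(s_0, t_0) = (p_0, q_0)$. For $J \hc H$ the naturality of $\tau$ gives
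\[
 s = \tau_H[\mu] \cdot (J \hc s_H), \qquad t = S\tau_H \cdot \tau_{SH} \cdot (J \hc t_H),
\]
where $s_H$ and $t_H$ belong to $\bar H$. So the first axiom follows from Lemma~\ref{lem:composite}, the first axiom for $\bar H$ and transitivity. The second follows likewise. It remains to see that $T$-cells are closed under both compositions and include the identities, associators and unitors. This is checked in the proof of \cite[Proposition 4.21]{Kou13} using only \eqref{eq:Tcell} and the naturality and coherence of $T_\hc$, so that check applies unchanged.
\end{proof}

The following lemma describes the coherence of $S$ when one leg of the spans is invertible. Its proof is a calculation, which we postpone to Appendix~\ref{app:coherence}.

\begin{lemma}\label{lem:coherence}
Let $A$ be a colax algebra and $K\colon A \pto X$ a promorphism.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mu_K$ and $\mu_{TK}$ are right invertible then $\delta_K = q \cdot p^{-1}\colon SK[\mu] \Rar SSK$ is a right colax structure on $SK\colon A \pto TX$. If $\eta_K$ is right invertible too then $\delta_{0,K} = q_0 \cdot p_0^{-1}$ satisfies $S\delta_{0,K} \cdot \delta_K[T\eta] = \id$.
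\item If $T$ is a pseudomonad and $A$ a pseudoalgebra then $q$ and $q_0$ are invertible, and the cells $\omega_K = p \cdot q^{-1}\colon SSK \Rar SK[\mu]$ and $\omega_{0,K} = p_0 \cdot q_0^{-1}\colon K \Rar SK[\eta]$ satisfy
\[
 \omega_K[\mu'] \cdot \omega_{SK} = \omega_K[T\mu] \cdot S\omega_K, \qquad \omega_K[\eta'] \cdot \omega_{0,SK} = \id = \omega_K[T\eta] \cdot S\omega_{0,K}.
\]
\end{enumerate}
\end{lemma}

\section{Algebraic weighted colimits}\label{sec:colimits}

Here we prove that the forgetful functor $U^T\colon \rcProm \to \K$ creates weighted colimits, and then that it preserves them. No closed structure is used.

Let $d\colon A \to M$, $K\colon A \pto X$ and $e\colon X \to M$. By a \emph{$d$-cocone} $\phi\colon K \to e$ we mean a cell $K \Rar U_M$ with sides $(d, e)$ or, equivalently, a horizontal cell $K \Rar M(d,e)$. In the second form cocones can be precomposed with horizontal cells and postcomposed with vertical cells $e \Rar e'$; we use the dot for both. They can also be restricted, giving $\phi[g]\colon K[g] \to eg$, and
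\begin{equation}\label{eq:interchange}
 e\chi \cdot \phi[g] = \phi[g'] \cdot K[\chi] \qquad \text{for all } \chi\colon g \Rar g'.
\end{equation}

Recall from \cite[Definition 2.15]{Kou13} that a $d$-cocone $\zeta\colon J \to l$ is a \emph{$J$-weighted colimit of $d$} if, for all $H$ and $e$, the assignment $\psi \mapsto \zeta \hc \psi$ is a bijection from $l$-cocones $H \to e$ to $d$-cocones $J \hc H \to e$. This makes sense in any pseudo double category. In $\K$, the $l$-cocones $g^* \hc H \to e$ correspond to $lg$-cocones $H \to e$, so every restriction $\zeta[g]$ of a weighted colimit is again a weighted colimit. In particular each $d$-cocone $J[g] \to e$ equals $\chi \cdot \zeta[g]$ for a unique vertical cell $\chi\colon lg \Rar e$.

Now let $d$ be a colax morphism. We extend the notation $S$ by putting $Se = m\,Te$ and $S\chi = m\,T\chi$, and we define the $d$-cocone $S\phi\colon SK \to Se$ by
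\[
 S\phi = d\eps_a \hc \bar d \hc m\,T\phi, \qquad\text{so that}\qquad S\phi \of \kappa = \bar d \hc m\,T\phi.
\]
Here $d\eps_a = U_d \of \eps_a$ and $m\,T\phi = U_m \of T\phi$. Clearly $S$ preserves dot composites, and $S(\phi[g]) = S\phi[Tg]$. Suppose that $J\colon A \pto B$ is right colax and $e\colon B \to M$ colax. Composing \eqref{eq:Tcell} with the cartesian cell $\eps_m$ shows that $\phi\colon J \to e$ is a $T$-cell if and only if
\begin{equation}\label{eq:Tcocone}
 \bar e \cdot \phi[b] = S\phi \cdot \bar J.
\end{equation}

\begin{lemma}\label{lem:cocones}
Let $d\colon A \to M$ be a colax morphism.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $d$-cocone $\phi\colon K \to e$ satisfies
\[
 \nu\, T^2e \cdot S\phi[\mu] \cdot p = SS\phi \cdot q \qquad\text{and}\qquad \nu_0 e \cdot S\phi[\eta] \cdot p_0 = \phi \cdot q_0.
\]
\item If the $d$-cocone $\zeta\colon J \to l$ is a $T$-cell then $S(\zeta \hc \psi) \cdot \tau_H = \zeta \hc S\psi$ for every $l$-cocone $\psi\colon H \to e$.
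\end{enumerate}
\end{lemma}
\begin{proof}
(a) Precompose the first identity with the opcartesian cell $T^2K \Rar S_2K$. By the naturality of $\mu$ and the interchange law, the left-hand side becomes
\[
 \bar d\mu \hc m\mu\, T^2\phi \hc \nu\, T^2e = \bar d\mu \hc \nu\, T^2d \hc m\,Tm\,T^2\phi.
\]
The right-hand side becomes $d\alpha \hc \bar d\,Ta \hc m\,T\bar d \hc m\,Tm\,T^2\phi$. These agree by \eqref{eq:morphism}. Likewise the two sides of the second identity become $\bar d\eta \hc \nu_0 d \hc \phi$ and $d\alpha_0 \hc \phi$.

(b) The naturality of $T_\hc$ gives $S(\zeta \hc \psi) \cdot \sigma = S\zeta \hc m\,T\psi$. Hence, by \eqref{eq:Tcocone},
\[
 S(\zeta \hc \psi) \cdot \tau_H = (S\zeta \cdot \bar J) \hc m\,T\psi = \zeta \hc l\eps_b \hc \bar l \hc m\,T\psi = \zeta \hc S\psi. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:creation}
Let $T$ be any normal monad on any equipment $\K$. Then $U^T\colon \rcProm \to \K$ creates all weighted colimits, in the following sense. Let $J\colon A \pto B$ be right colax, $d\colon A \to M$ colax and $\zeta\colon J \to l$ a $J$-weighted colimit of $d$ in $\K$. There is a unique colax structure $\bar l$ on $l$ that makes $\zeta$ a $T$-cell, and with it $\zeta$ is a weighted colimit in $\rcProm$.

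If $\bar J$ and $\bar d$ are invertible then $\colim_{TJ}(m\,Td)$ exists, and $l$ is a pseudomorphism if and only if the canonical cell $\colim_{TJ}(m\,Td) \Rar m\,Tl$ is invertible.
\end{theorem}
\begin{proof}
By \eqref{eq:Tcocone} we have to take for $\bar l\colon lb \Rar Sl$ the unique vertical cell with $\bar l \cdot \zeta[b] = S\zeta \cdot \bar J$. Using this equation and \eqref{eq:interchange} we compute
\begin{align*}
 (\nu\, T^2l \cdot \bar l\mu) \cdot \zeta[b\mu] &= \nu\, T^2l \cdot S\zeta[\mu] \cdot s, \\
 (S\bar l \cdot \bar l\,Tb \cdot l\beta) \cdot \zeta[b\mu] &= S\bar l \cdot S(\zeta[b]) \cdot \bar J[Tb] \cdot J[\beta] = SS\zeta \cdot t.
\end{align*}
The right-hand sides agree, by Lemma~\ref{lem:cocones}(a) and because $(p,q) \vdash (s,t)$. As $\zeta[b\mu]$ is a weighted colimit, $\bar l$ satisfies the first axiom of \eqref{eq:morphism}. The second follows in the same way from
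\[
 (\nu_0 l \cdot \bar l\eta) \cdot \zeta[b\eta] = \nu_0 l \cdot S\zeta[\eta] \cdot s_0 = \zeta \cdot t_0 = l\beta_0 \cdot \zeta[b\eta].
\]

Next let $H\colon B \pto C$ be right colax, $e\colon C \to M$ colax and $\psi\colon H \to e$ an $l$-cocone. The two sides of \eqref{eq:Tcocone} for $\zeta \hc \psi$ are, by Lemma~\ref{lem:cocones}(b),
\[
 \bar e \cdot (\zeta \hc \psi)[c] = \zeta \hc (\bar e \cdot \psi[c]) \qquad\text{and}\qquad S(\zeta \hc \psi) \cdot \tau_H \cdot (J \hc \bar H) = \zeta \hc (S\psi \cdot \bar H).
\]
Since $\zeta \hc -$ is injective, $\zeta \hc \psi$ is a $T$-cell precisely if $\psi$ is. So the bijection $\psi \mapsto \zeta \hc \psi$ restricts to $T$-cells, which is the universal property in $\rcProm$.

Finally let $\bar J$ and $\bar d$ be invertible. Then $\zeta[b] \cdot \bar J^{-1}$ is an $SJ$-weighted colimit of $d$. The $d$-cocones out of $SJ \hc H$ correspond to $da$-cocones out of $TJ \hc H$, and $da \cong m\,Td$. Therefore
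\[
 \xi = \bar d^{-1} \hc \bigl((\zeta[b] \cdot \bar J^{-1}) \of \kappa\bigr)\colon TJ \to lb
\]
is a $TJ$-weighted colimit of $m\,Td$. The definition of $\bar l$ gives $\bar l \cdot \xi = m\,T\zeta$, which says that $\bar l$ is itself the canonical cell.
\end{proof}

The theorem leaves open whether $\rcProm$ can have weighted colimits that do not come from $\K$. The next result rules this out in most cases. Its second alternative holds in $\Prof$, and in the equipment $\enProf{\mathsf 2}$ of ordered sets: take for $g$ and $h$ the projections of the two-sided category of elements of the profunctor.

\begin{theorem}\label{thm:preservation}
Suppose either that every cell $\mu_K$ is right invertible, or that every promorphism of $\K$ is isomorphic to one of the form $g^* \hc h_*$. Let $J\colon A \pto B$ be right colax, where the unitor of $B$ is invertible. Then $U^T$ preserves $J$-weighted colimits. Consequently $\colim_J d$ exists in $\rcProm$ if and only if it exists in $\K$.
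\end{theorem}
\begin{proof}
Let $\zeta\colon J \to l$ be a weighted colimit of $d$ in $\rcProm$. Consider $H\colon B \pto X$ and $e\colon X \to M$ in $\K$, and assume first that $\mu_H$ and $\mu_{TH}$ are right invertible. Then $SH\colon B \pto TX$ is right colax by Lemma~\ref{lem:coherence}(a), while $\nu\, T^2e$ is a colax structure on $Se\colon TX \to M$ by \eqref{eq:algebra}.

As $\beta_0$ is invertible, so is $q_{0,H}$. For any $l$-cocone $\chi\colon SH \to Se$ we can thus define
\[
 \chi^\flat = \nu_0 e \cdot \chi[\eta] \cdot p_{0,H} \cdot q_{0,H}^{-1}\colon H \to e.
\]
For an $l$-cocone $\psi\colon H \to e$, Lemma~\ref{lem:cocones}(a) says precisely that $S\psi$ is a $T$-cell and that $(S\psi)^\flat = \psi$.

Let $\phi\colon J \hc H \to e$ be a $d$-cocone and put $\phi^\sharp = S\phi \cdot \tau_H\colon J \hc SH \to Se$. Combining Lemma~\ref{lem:cocones}(a) for $\phi$ with Lemma~\ref{lem:composite} we obtain
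\begin{align*}
 \nu\, T^2e \cdot \phi^\sharp[\mu] \cdot (J \hc p_H) &= S\phi^\sharp \cdot \tau_{SH} \cdot (J \hc q_H), \\
 \nu_0 e \cdot \phi^\sharp[\eta] \cdot (J \hc p_{0,H}) &= \phi \cdot (J \hc q_{0,H}).
\end{align*}
The first identity says that $\phi^\sharp$ is a $T$-cell, so $\phi^\sharp = \zeta \hc \chi$ for a unique $T$-cell $\chi\colon SH \to Se$. The second then says that $\zeta \hc \chi^\flat = \phi$. If also $\zeta \hc \psi = \phi$ then $\zeta \hc S\psi = \phi^\sharp$ by Lemma~\ref{lem:cocones}(b), so that $S\psi = \chi$ and $\psi = \chi^\flat$. Thus $\zeta$ has the universal property in $\K$ with respect to $H$.

Under the first hypothesis this covers every $H$. Under the second it covers all conjoints $H = g^*$. That is enough, since cocones $K \hc h_* \to e$ correspond to cocones $K \to eh$, compatibly with $\zeta \hc -$. The last assertion follows with Theorem~\ref{thm:creation}.
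\end{proof}

\section{The weights that lift}\label{sec:weights}

We now show that, for enriched categories, the condition on the weight in Theorem~\ref{thm:creation} is necessary. In this section $\K = \enProf\V$, where $\V$ is a complete and cocomplete closed symmetric monoidal category. Since presheaf categories will serve as targets we need a convention on size.

\begin{convention}
Fix a universe of \emph{small} sets, and a full replete subcategory $\Vs \subseteq \V$ with a set of isomorphism classes and small hom-sets. We assume that $\Vs$ contains the unit and is closed under tensor products, inner homs, and small limits and colimits. The standard case is that of small sets among all sets. A profunctor is \emph{small} if it takes values in $\Vs$. A $\V$-category $A$ is \emph{small} if its set of objects and $U_A$ are small. We assume that $T$ preserves small $\V$-categories and small profunctors. When $\V$ is a quantale we call everything small, so that nothing is assumed.
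\end{convention}

We say that $M$ \emph{has small colimits} if it has all colimits weighted by small profunctors between small $\V$-categories. Throughout this section $A$ and $B$ are small colax algebras, and one of the following is assumed:
\begin{enumerate}[label=(H\arabic*)]
\item $T$ is right suitable;
\item $T$ is a pseudomonad and $A$ is a pseudoalgebra.
\end{enumerate}

\begin{theorem}\label{thm:weights}
For a small profunctor $J\colon A \pto B$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J$ admits a right colax structure.
\item For every colax morphism $d\colon A \to M$ the functor $\colim_J d$, if it exists, admits a colax structure.
\end{enumerate}
\end{theorem}

Notice that (b) asks for no compatibility between the structures chosen for different $d$.

To state the consequence for Kan extensions consider a colax morphism $j\colon A \to B$, with companion $J = j_* = B(j, \id)$. The identity of $J$ is a $j$-cocone $\lambda\colon J \to \id_B$. So $S\lambda$ is a $j$-cocone $SJ \to b$, that is a horizontal cell
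\[
 r\colon SJ \Rar J[b].
\]
We call $j$ \emph{exact} if $r$ is invertible. In \cite{Kou13} such a $j$ is said to have a right pseudo companion. For ordinary categories it means that the square $\bar j$ is exact in the sense of Guitart \cite{Gui80}, and for symmetric monoidal categories $r$ consists of the maps \eqref{eq:getzler}.

Let $\iota\colon U_A \Rar J[j]$ be the unit of $j_* \dashv j^*$. By this adjunction $d$-cocones $\phi\colon J \to e$ correspond bijectively to vertical cells $\phi^\circ = \phi[j] \cdot \iota\colon d \Rar ej$. If $\zeta$ is a $J$-weighted colimit then $\zeta^\circ$ is called a \emph{weighted left Kan extension} of $d$ along $j$. Since $SJ = a^* \hc (Tj)_*$, we see in the same way that
\begin{equation}\label{eq:determined}
 \text{a horizontal cell $\psi$ out of $SJ$ is determined by $\psi[Tj] \cdot S\iota$.}
\end{equation}

\begin{corollary}\label{cor:exact}
In case \textup{(H2)} assume that $B$ is a pseudoalgebra too. For a colax morphism $j\colon A \to B$ the following are equivalent.
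\begin{enumerate}[label=\textup{(\alph*)}]
\item $j$ is exact.
\item Whenever $d \Rar lj$ is a weighted left Kan extension of a colax morphism $d\colon A \to M$, there is a colax structure on $l$ that makes it a left Kan extension in $\cAlg$.
\end{enumerate}
\end{corollary}

Both results rest on the following proposition, whose proof takes up Sections~\ref{sec:H1} and~\ref{sec:H2}.

\begin{proposition}\label{prop:test}
For each small $J\colon A \pto B$ there exist a colax algebra $M$ that has small colimits, a colax morphism $d\colon A \to M$, with $J$-weighted colimit $\zeta\colon J \to l$ say, and a horizontal cell $R\colon M(d, Sl) \Rar SJ$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R \cdot S\zeta = \id$;
\item $R \cdot \bar l \cdot \zeta[b]$ is a right colax structure on $J$ for every colax structure $\bar l$ on $l$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
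That (a) implies (b) is part of Theorem~\ref{thm:creation}. For the converse apply (b) to the morphism $d$ of the proposition, and use (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Write $J = j_*$. We claim that, for $d$ and $e$ colax and $\phi\colon J \to e$ a $d$-cocone,
\begin{equation}\label{eq:Kancell}
 \phi^\circ \text{ is a $T$-cell} \quad\Longleftrightarrow\quad \bar e \cdot \phi[b] \cdot r = S\phi.
\end{equation}
Indeed $r[Tj] \cdot S\iota = J[\bar j] \cdot \iota[a]$. So under \eqref{eq:determined} the two cocones on the right correspond to the vertical cells $\bar e\,Tj \cdot e\bar j \cdot \phi^\circ a$ and $m\,T\phi^\circ \cdot \bar d$, whose equality is the $T$-cell axiom.

Assume (a) and put $\bar J = r^{-1}$. Lemma~\ref{lem:cocones}(a), applied to the $j$-cocone $\lambda$, reads
\[
 J[\beta] \cdot r[\mu] \cdot p = r[Tb] \cdot Sr \cdot q \qquad\text{and}\qquad J[\beta_0] \cdot r[\eta] \cdot p_0 = q_0.
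\]
That is, $t \cdot s^{-1} \cdot p = q$ and $t_0 \cdot s_0^{-1} \cdot p_0 = q_0$. Hence $(s,t) = (p \cdot w, q \cdot w)$, where $w = p^{-1} \cdot s$ in case (H1). In case (H2) both $q$ and $t$ are invertible and we take $w = q^{-1} \cdot t$. The same applies to $(s_0, t_0)$, so $\bar J$ is a right colax structure. By \eqref{eq:Tcocone} and \eqref{eq:Kancell} a cocone $\phi$ is a $T$-cell precisely if $\phi^\circ$ is. Thus (b) follows from Theorem~\ref{thm:creation}, using the universal property for $H = U_B$.

Assume (b). Apply Proposition~\ref{prop:test} to $J$, and take for $\bar l$ the structure provided by (b). Then $\theta = R \cdot \bar l \cdot \zeta[b]$ is a right colax structure on $J$, and \eqref{eq:Kancell} gives $\theta \cdot r = R \cdot S\zeta = \id$.

To prove $r \cdot \theta = \id$ we apply the proposition a second time, now to $U_B\colon B \pto B$. This gives a colax morphism $e\colon B \to M$, where $M$ has small colimits. The $U_B$-weighted colimit of $e$ is $U_e$, so by (i) the cell $SU_e = \bar e \cdot U_e[b]\colon b^* \Rar M(e, Se)$ is a split monomorphism. Put $d = ej$ and let $\phi\colon J \to e$ be the $d$-cocone with $\phi^\circ = \id$. The cell $\bar e \cdot \phi[b]\colon B(j, b) \Rar M(ej, Se)$ is the restriction of $SU_e$ along $j$, so it is a split monomorphism too.

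Let $\zeta\colon J \to l$ be the weighted colimit of this $d$. Let $\bar l$ be the colax structure provided by (b), and $\bar l'$ the one that Theorem~\ref{thm:creation} derives from $\theta$. We have $\bar l' \cdot \zeta[b] \cdot r = S\zeta \cdot \theta \cdot r = S\zeta$, so $\zeta^\circ$ is also a $T$-cell with respect to $\bar l'$. Its factorisation through the Kan extension $(l, \bar l)$ is a $T$-cell $(l, \bar l) \Rar (l, \bar l')$ whose underlying cell is the identity. Hence $\bar l = \bar l'$. Using (b) once more, $\phi = \chi \cdot \zeta$ for a $T$-cell $\chi\colon l \Rar e$. Therefore
\[
 \bar e \cdot \phi[b] = S\chi \cdot \bar l \cdot \zeta[b] = S\chi \cdot S\zeta \cdot \theta = S\phi \cdot \theta = \bar e \cdot \phi[b] \cdot r \cdot \theta,
\]
where the last step is \eqref{eq:Kancell}. Cancelling the monomorphism gives $r \cdot \theta = \id$.
\end{proof}

\subsection{Right suitable monads}\label{sec:H1}

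In this case the test is the Yoneda embedding. The algebra structure on presheaves is Day convolution \cite{Day70, IK86}, in the abstract form given to it by Koudenburg \cite{Kou15b}. We include the short argument for the present setting.

\begin{proof}[Proof of Proposition~\ref{prop:test} in case \textup{(H1)}]
Let $M = [A^\op, \Vs]$, let $d\colon A \to M$ be the Yoneda embedding and let $E = M(d, \id)$. The assignment $e \mapsto E[e]$ is an equivalence between functors $X \to M$ and small profunctors $A \pto X$, and we identify along it. Since $SE$ is small, it equals $E[m]$ for some $m\colon TM \to M$. Then $E[Se] = S(E[e])$, naturally in $e$.

Let $\nu$ and $\nu_0$ correspond to $\delta_E$ and $\delta_{0,E}$. The first two identities of \eqref{eq:algebra} say that $\delta_E$ is a right colax structure on $SE$, and the third says that $S\delta_{0,E} \cdot \delta_E[T\eta] = \id$. So $M$ is a colax algebra by Lemma~\ref{lem:coherence}(a). For $e\colon C \to M$, the axioms \eqref{eq:morphism} translate into $\delta_{E[e]} \cdot s = t$ and $\delta_{0,E[e]} \cdot s_0 = t_0$. Thus colax structures on $e$ are the same as right colax structures on $E[e]$. In particular the structure on $E[d] = U_A$ makes $d$ a colax morphism.

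The $J$-weighted colimit of $d$ is the functor $l$ with $E[l] = J$, and $\zeta$ is the identity $J \Rar E[l] = M(d,l)$. Take for $R$ the identity $M(d, Sl) = S(E[l]) = SJ$. Then (ii) holds by the above.

For (i) notice that $\zeta = \lambda[l]$, where $\lambda\colon E \to \id_M$ is the $d$-cocone given by the identity of $E$. So it suffices that $S\lambda\colon SE \Rar E[m] = SE$ is the identity. By \eqref{eq:determined}, applied to $E = d_*$, this can be checked after restricting along $Td$. The restriction is the cell $U_A[a] \Rar SU_A$ that corresponds to $\bar d$, which is the identity by construction.
\end{proof}

\subsection{Pseudomonads}\label{sec:H2}

In this case we use lax promorphisms into free algebras. Let $C$ be a colax algebra. Following \cite[Definition 4.1]{Kou13}, a \emph{lax structure} on $K\colon C \pto TY$ is a cell $\tilde K\colon TK \Rar K$, with sides $(c, \mu)$, such that
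\begin{equation}\label{eq:laxcell}
 \tilde K \of \mu_K = \gamma \hc (\tilde K \of T\tilde K) \qquad\text{and}\qquad \tilde K \of \eta_K = \gamma_0 \hc \id_K.
\end{equation}
In terms of $k = \rho\tilde K\colon SK \Rar K[\mu]$ these axioms read
\begin{equation}\label{eq:lax}
 k[\mu'] \cdot p = k[T\mu] \cdot Sk \cdot q \qquad\text{and}\qquad k[\eta'] \cdot p_0 = q_0.
\end{equation}
A horizontal cell $\psi\colon K \Rar K'$ is a \emph{morphism} of lax promorphisms if $\psi[\mu] \cdot k = k' \cdot S\psi$. Products of lax promorphisms are lax, with the projections as morphisms. If $h\colon TZ \to TY$ is a strict morphism then $k[Th]$ is a lax structure on $K[h]$.

\begin{lemma}\label{lem:copresheaves}
Let $T$ be a pseudomonad and $Y$ small. Put $M_Y = [TY, \Vs]^\op$ and let $E\colon M_Y \pto TY$ be given by evaluation. Then $M_Y$ is a colax algebra in such a way that colax structures on a functor $e\colon C \to M_Y$ correspond to lax structures on $E(e, \id)$, and $T$-cells $e \Rar e'$ correspond to morphisms $E(e', \id) \Rar E(e, \id)$.
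\end{lemma}
\begin{proof}
The assignment $e \mapsto E(e, \id)$ is a contravariant equivalence between functors $X \to M_Y$ and small profunctors $X \pto TY$. Write $DK = TK \hc \mu_*$ for $K\colon X \pto TY$. As $DE$ is small we can choose $m$ with $E(m, \id) = DE$, and then $E(m\,Te, \id) = D(E(e, \id))$.

Now $D$ is the operator $S$ of the strict algebra $TY$, formed in the horizontal dual of $\K$. So Lemma~\ref{lem:coherence}(b) provides cells $DDE \Rar DE(\mu, \id)$ and $E \Rar DE(\eta, \id)$. They correspond to vertical cells $\nu\colon m\mu \Rar m\,Tm$ and $\nu_0\colon m\eta \Rar \id$, and the three identities of that lemma become \eqref{eq:algebra}.

Let $K = E(e, \id)$. A vertical cell $\bar e\colon ec \Rar m\,Te$ amounts to a horizontal cell $DK \Rar K(c, \id)$, that is to a cell $\tilde K\colon TK \Rar K$ with sides $(c, \mu)$. The canonical cell $T^2K \Rar DDK$ is opcartesian because $T$ is a pseudomonad. Precomposing with it turns the first axiom of \eqref{eq:morphism} into the first of \eqref{eq:laxcell}. The unit axioms correspond directly, as do the axioms for $T$-cells and for morphisms.
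\end{proof}

In particular the identity of $M_Y$ gives $E$ a lax structure $\tilde E$. If $\eps\colon K \Rar E$ is the cartesian cell defining $K = E(e, \id)$ then the correspondence of the lemma is given by
\begin{equation}\label{eq:restrict}
 \eps \of \tilde K = \bar e \hc (\tilde E \of T\eps).
\end{equation}
It follows that precomposition with a colax morphism $f$ corresponds to the restriction $K \mapsto K(f, \id)$ of lax promorphisms, which commutes with products and with $K \mapsto K[h]$.

\begin{proof}[Proof of Proposition~\ref{prop:test} in case \textup{(H2)}]
\emph{The algebra $M$.} Let $\Theta$ be the small set of all horizontal cells $J[b] \Rar SJ$. Both $Tb$ and $\mu$ are strict morphisms $T^2B \to TB$, so
\[
 E[Tb] \times \prod_{\theta \in \Theta} E[\mu]\colon M_B \pto T^2B
\]
is a small lax promorphism. It corresponds to a colax morphism $G\colon M_B \to M_{TB}$. Let $M$ be the comma $\V$-category $G/\id$, with projections $P_1$ and $P_2$ and universal cell $\xi\colon GP_1 \Rar P_2$. Thus a functor $X \to M$ is a tuple $(L, \Gamma, \pi, (\pi_\theta)_{\theta \in \Theta})$, consisting of small profunctors $L\colon X \pto TB$ and $\Gamma\colon X \pto T^2B$ and horizontal cells
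\[
 \pi\colon \Gamma \Rar L[Tb] \qquad\text{and}\qquad \pi_\theta\colon \Gamma \Rar L[\mu].
\]
Colimits in $M_B$ and $M_{TB}$ are limits of copresheaves, so $G$ preserves small colimits. Hence $M$ has small colimits, and they are computed componentwise.

As usual for comma objects (compare \cite{Lac05}), $M$ is a colax algebra with strict projections. If $m_1$ and $m_2$ are the structure maps of $M_B$ and $M_{TB}$, then that of $M$ is given by
\[
 m_2\,T\xi \cdot \bar G\,TP_1\colon Gm_1TP_1 \Rar m_2TP_2.
\]
The axioms \eqref{eq:morphism} for $G$ show that the two associators, and the two unitors, combine into cells for $M$. These satisfy \eqref{eq:algebra} because they do so in both components. A colax structure on $e\colon C \to M$ is then a pair of colax structures on $P_1e$ and $P_2e$ that make $\xi e$ a $T$-cell. In terms of tuples, it is a pair of lax structures on $L$ and $\Gamma$ for which $\pi$ and all $\pi_\theta$ are morphisms.

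\emph{The morphism $d$.} By Lemma~\ref{lem:coherence}(b) the cell $\omega_J$ is a lax structure on $K = SJ\colon A \pto TB$. For $\theta \in \Theta$ put
\[
 \hat\theta = \omega_J \cdot S\theta\colon K[Tb] = S(J[b]) \Rar K[\mu].
\]
This is a morphism of lax promorphisms: by the naturality of $\omega$ and the same lemma,
\[
 \hat\theta[\mu'] \cdot \omega_J[T^2b] = \omega_J[\mu'] \cdot \omega_{SJ} \cdot SS\theta = \omega_J[T\mu] \cdot S\hat\theta.
\]
So $d = (K, K[Tb], \id, (\hat\theta)_\theta)$ is a colax morphism $A \to M$. Write $J \lhom -$ for the right adjoint of $J \hc -$; it commutes with the restrictions $(-)[g]$. With $N = J \lhom K\colon B \pto TB$, the $J$-weighted colimit of $d$ is
\[
 l = \bigl(N,\ N[Tb],\ \id,\ (J \lhom \hat\theta)_\theta\bigr),
\]
and the first component of $\zeta$ is the evaluation $J \hc N \Rar K$.

\emph{The cell $R$.} From now on $E\colon M \pto TB$ denotes the restriction of $E$ along $P_1$, so that $E(d, \id) = K$ and $E(l, \id) = N$. Let $u\colon U_B \Rar N[\eta]$ be the transpose of $\omega_{0,J}\colon J \Rar K[\eta]$, and let $u'\colon U_B \Rar E$ be the corresponding cell with sides $(l, \eta)$. Then $\tilde E \of Tu'\colon U_{TB} \Rar E$ has sides $(Sl, \id)$. For any $d$-cocone $\psi\colon H \to Sl$ the composite $\psi \hc (\tilde E \of Tu')$ has sides $(d, \id)$, so it is a horizontal cell $H \Rar K$. This is natural in $H$, and therefore of the form $R \cdot \psi$ for a unique $R\colon M(d, Sl) \Rar K$.

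The cell $(R \cdot S\zeta) \of \kappa$ corresponds to
\[
 \bar d \hc m\,T\zeta \hc (\tilde E \of Tu') = \bar d \hc \bigl(\tilde E \of T(\zeta \hc u')\bigr),
\]
and $\zeta \hc u'$ corresponds to $\omega_{0,J}$. By \eqref{eq:restrict} this means that $R \cdot S\zeta = \omega_J[T\eta] \cdot S\omega_{0,J}$, which is the identity. This proves (i).

\emph{The axioms.} Let $\bar l$ be a colax structure on $l$, and $n\colon SN \Rar N[\mu]$ the resulting lax structure on $N$. By \eqref{eq:restrict} the cell $\bar l \hc (\tilde E \of Tu')$ corresponds to
\[
 v = n[T\eta] \cdot Su\colon b^* \Rar N.
\]
Hence $\theta = R \cdot \bar l \cdot \zeta[b]\colon J \hc b^* \Rar K$ is the transpose of $v$.

Restrict the first axiom \eqref{eq:lax} for $n$ along $T^2\eta$ and precompose with $S_2u$. Restrict the second along $\eta$ and precompose with $S_0u$. Using the naturality of the spans, together with $\mu'\, T^2\eta = T\eta\,\mu$ and $\eta'\eta = T\eta\,\eta$, we obtain
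\begin{equation}\label{eq:v}
 v[\mu] = n \cdot Sv \cdot U_B[\beta] \qquad\text{and}\qquad v[\eta] = u \cdot U_B[\beta_0].
\end{equation}

Next we use that $\theta$ is one of the indices in $\Theta$. The component $\pi$ of $l$ is the identity, so the lax structure that $\bar l$ puts on $N[Tb]$ is $n[T^2b]$. The component $\pi_\theta = J \lhom \hat\theta$ is a morphism, that is
\[
 \pi_\theta[\mu'] \cdot n[T^2b] = n[T\mu] \cdot S\pi_\theta.
\]
Restricting this along $T\eta'$ and precomposing with $S(u[b])$ gives
\[
 \pi_\theta \cdot v[Tb] = n \cdot S\bigl(\pi_\theta[\eta'] \cdot u[b]\bigr).
\]
The transpose of $\pi_\theta[\eta'] \cdot u[b]$ is
\[
 \omega_J[\eta'] \cdot S\theta[\eta'] \cdot \omega_{0,J[b]} = \omega_J[\eta'] \cdot \omega_{0,SJ} \cdot \theta = \theta,
\]
so $\pi_\theta[\eta'] \cdot u[b] = v$. We conclude that $n \cdot Sv = \pi_\theta \cdot v[Tb]$. Substituting this in \eqref{eq:v} and transposing we find
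\[
 \theta[\mu] = \omega_J \cdot S\theta \cdot \theta[Tb] \cdot J[\beta] \qquad\text{and}\qquad \theta[\eta] = \omega_{0,J} \cdot J[\beta_0].
\]
These are the identities $s = p \cdot q^{-1} \cdot t$ and $s_0 = p_0 \cdot q_0^{-1} \cdot t_0$. So $\theta$ is a right colax structure, which proves (ii).
\end{proof}

\section{Applications and a counterexample}\label{sec:applications}

We first apply the results to some familiar monads. We then look at what happens when neither (H1) nor (H2) holds, and close by comparing with earlier work.

\subsection{Monoidal categories, double categories and ordered spaces}

The monads for monoidal and symmetric monoidal $\V$-categories, and that for double categories, are right suitable \cite[Examples 4.9 and 4.10]{Kou13}. So by Theorem~\ref{thm:preservation} an algebraic weighted colimit between their normal colax algebras exists only if the underlying colimit does. For the monoidal monads Corollary~\ref{cor:exact} shows that Getzler's condition on $j$ is necessary, as well as sufficient, for all weighted left Kan extensions of colax monoidal functors along $j$ to lift.

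The monad for finite coproducts acts on profunctors by $TJ(\underline x, \underline y) = \prod_i \coprod_k J(x_i, y_k)$. It is a pseudomonad whose unit is not right invertible. Sections~\ref{sec:colimits} and~\ref{sec:weights} apply to it, the latter through (H2).

The same holds for the ultrafilter monad on ordered sets, whose pseudoalgebras are the ordered compact Hausdorff spaces. Here Proposition~\ref{prop:double} and Theorem~\ref{thm:creation} give the double category and the lifting theorem anticipated in \cite[Example 4.24]{Kou13}. A monotone relation $J\colon A \pto B$ is right colax if $x \mathrel J \lim\mathfrak y$ implies that $x \leq \lim\mathfrak x$ for some ultrafilter $\mathfrak x$ with $\mathfrak x \mathrel{TJ} \mathfrak y$. By Theorem~\ref{thm:weights} this is precisely the condition under which $y \mapsto \sup\{dx : x \mathrel J y\}$ is colax for every colax $d$ for which these suprema exist.

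\subsection{Quantales}

Let $\V$ be a commutative quantale and $T$ any normal monad on $\enProf\V$. Cells are now inequalities, so all coherence axioms hold automatically. Given a colax algebra $A$, call $K\colon A \pto X$ \emph{closed} if $SK[\eta] \leq K$. Meets of closed profunctors are closed, so every $K$ has a least closed upper bound $\cl K$.

\begin{proposition}\label{prop:quantale}
Let $J\colon A \pto B$ be a profunctor between colax algebras. If
\[
 J[b] \leq \cl\bigl(S(\cl J)\bigr)
\]
then every $J$-weighted colimit of a colax morphism is colax. The converse holds if all $\mu_K$ are right invertible. It also holds if all $\eta_K$ are right invertible, in which case every profunctor is closed.
\end{proposition}
\begin{proof}
Let $d\colon A \to M$ be colax. For any $e$ we have $S(M(d,e)) \leq M(d, Se)$ and $Se \of \eta \leq e$, so $M(d,e)$ is closed. If $l = \colim_J d$ then $\cl J \leq M(d,l)$, and hence $\cl(S(\cl J)) \leq M(d, Sl)$. The hypothesis thus gives a cocone $J[b] \to Sl$, so that $lb \leq Sl$.

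Suppose that all $\mu_K$ are right invertible. Let $y\colon A \to \hat A = [A^\op, \V]$ be the Yoneda embedding and define $E$ and $m$ as in Section~\ref{sec:H1}. Then $m\mu \leq m\,Tm$ and $ya = m\,Ty$. Let $M \subseteq \hat A$ consist of the presheaves $F$ with $m\eta F \leq F$. It is closed under weighted limits, so the inclusion $i$ has a left adjoint $c$, and $E[ice] = \cl E[e]$ for every $e$.

The functor $c\,m\,Ti$ makes $M$ a colax algebra, and $cy\colon A \to M$ a colax morphism. The three inequalities required follow from $m\eta i \leq i$, $\id \leq ic$ and the two relations above. If $J = E[e]$ then $\colim_J cy = ce$. This is colax precisely if $eb \leq ic\,m\,T(ice)$, which is the asserted inequality.

Suppose that all $\eta_K$ are right invertible. Then $SK[\eta] = S_0K \leq K$, so every $K$ is closed. Let $M = [B, \V]^\op \times [TB, \V]^\op$, with evaluations $E_1\colon M \pto B$ and $E_2\colon M \pto TB$. Define $m\colon TM \to M$ by
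\[
 E_1(m, \id) = TE_1[\eta] \qquad\text{and}\qquad E_2(m, \id) = TE_2[\eta'] \vee TE_1.
\]
The cells $\eta_{E_1}$ and $\eta_{E_2}$ give $m\eta \leq \id$. The cell $\mu_{E_1}$ gives the first inequality below, and right invertibility of $\eta$ gives the second:
\begin{align*}
 T\bigl(E_1(m, \id)\bigr) &= T^2E_1[T\eta] \leq (TE_1)(\mu, \id), \\
 T\bigl(E_2(m, \id)\bigr)[\eta'] &= \eta_{TM}^* \hc E_2(m, \id) \leq E_2(m\mu, \id).
\end{align*}
Together they show that $E_i(m\,Tm, \id) \leq E_i(m\mu, \id)$ for $i = 1, 2$, so $M$ is a colax algebra.

A functor $(K_1, K_2)\colon C \to M$ is colax precisely if $K_1$ and $K_2$ are closed, which is automatic, and $SK_1 \leq K_2$. So $(J, SJ)$ is colax. Its $J$-weighted colimit is $(J \lhom J, J \lhom SJ)$. If this is colax then $b^* = SU_B \leq S(J \lhom J) \leq J \lhom SJ$, that is $J[b] \leq SJ$.
\end{proof}

The closure cannot be omitted. The reason is the well-known fact that adding suprema of directed subsets to a lower set need not produce a Scott closed set; see for instance \cite{ZLH16}.

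\begin{example}\label{ex:ideal}
Let $T$ be the ideal monad on $\enProf{\mathsf 2}$. Thus $TX$ is the set of nonempty directed lower subsets of $X$, ordered by inclusion, while $\eta$ takes principal ideals and $\mu$ takes unions. On monotone relations put $I \mathrel{TJ} I'$ if every $x \in I$ is $J$-related to some $y \in I'$. This is a normal monad. Each $\mu_J$ is right invertible, because $I \mathrel{TJ} \bigcup\mathcal I$ implies $(T\eta)(I) \mathrel{T^2J} \mathcal I$.

A directed complete poset $A$ is a strict algebra with $a = \sup$. A relation $K\colon A \pto X$ is closed precisely if each lower set $K(-, x)$ is Scott closed.

Let $A$ consist of the pairs $(n,k) \in \NN \times \NN$ and of elements $z_0, z_1, \dotsc, z_\infty$, with order generated by
\[
 (n,k) < (n,k+1) < z_n < z_{n+1} < z_\infty.
\]
Its nonprincipal ideals are the columns $\{n\} \times \NN$, with suprema $z_n$, and $A \setminus \{z_\infty\}$, with supremum $z_\infty$. So $A$ is directed complete. Let $B = \NN \cup \{\infty\}$ and define $j\colon A \to B$ by $j(n,k) = k$ and $j(z_n) = j(z_\infty) = \infty$. This preserves directed suprema, so it is a strict morphism.

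For $J = j_*$ and an ideal $I'$ of $B$ we have
\[
 J[b](-, I') = \{x : jx \leq \sup I'\}, \qquad SJ(-, I') = {\downarrow}\{\sup I : I \in TA,\ jI \subseteq I'\}.
\]
These agree when $I'$ is principal. For the remaining ideal $I' = \NN$ the first is $A$, while the second is $A \setminus \{z_\infty\}$. So $J$ has no right colax structure, and $j$ is not exact.

However the Scott closure of $A \setminus \{z_\infty\}$ is $A$, so $J[b] \leq \cl(SJ)$. By Proposition~\ref{prop:quantale} every weighted left Kan extension of a colax morphism along $j$ is colax. As all cells are $T$-cells, it is a left Kan extension in $\cAlg$. Thus both Theorem~\ref{thm:weights} and Corollary~\ref{cor:exact} fail for general normal monads, even for strict morphisms between strict algebras.
\end{example}

\subsection{Comparison to earlier work}\label{sec:comparison}

Exactness as a sufficient condition is due to Getzler \cite{Get09} and, for pseudomonads on equipments, to Melli\`es and Tabareau \cite{MT08}. Weber \cite{Web16} proves it sufficient for any $2$-monad on a $2$-category with comma objects, for pseudomorphisms into targets whose structure is compatible with colimits.

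Closest to Theorem~\ref{thm:creation} are the main theorem of \cite{Kou15a} and its extension to augmented virtual double categories in \cite{Kou15b}. The former takes a pseudomonad whose multiplication and unit are pointwise left exact, and a lax promorphism between pseudoalgebras whose structure cell is exact relative to $d$. Thus, for invertible $\bar J$, the removal of closedness is due to Koudenburg. So is the last equivalence of Theorem~\ref{thm:creation} in that setting, where it is part of a two-out-of-three statement for a fixed pseudomorphism $d$. What Theorem~\ref{thm:creation} adds is noninvertible $\bar J$, together with the absence of any condition on $\mu$ and $\eta$. It does not subsume those papers, which also treat lax morphisms and exactness relative to a single $d$. For equipments whose cells are determined by their boundaries, where coherence plays no part, sufficient conditions in terms of `$T$-open' relations are given in \cite{Kou18}; this includes the ultrafilter monad.

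We have not found Theorem~\ref{thm:preservation}, Theorem~\ref{thm:weights} or the necessity in Corollary~\ref{cor:exact} in the literature. In case (H1) the test for the last two is the algebraic Yoneda embedding of \cite{Kou15b}, where it is also determined which lax promorphisms are classified by pseudomorphisms. The test used in case (H2), and Example~\ref{ex:ideal} as a counterexample, appear to be new. The model for asking exactly which weights lift is Lack and Shulman's characterisation \cite{LS12} of the limits of algebras that lift to $2$-categories of weak morphisms.

\appendix
\section{Proof of Lemma~\ref{lem:coherence}}\label{app:coherence}

We first derive some identities that hold for any normal monad; both parts of the lemma then follow by inverting cells.

Put $S_3K = (a\mu\mu')^* \hc T^3K$, and write $\kappa_i\colon T^iK \Rar S_iK$ for the opcartesian cells, where $i = 0, 2, 3$. A horizontal cell out of $S_iK$ or $SK$ is specified by its composite with $\kappa_i$ or $\kappa$. A cell into a restriction $L[g]$ is specified by its composite with the cartesian cell $L[g] \Rar L$, and we leave these cartesian cells out of the notation. With this understanding
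\begin{align*}
 p \of \kappa_2 &= \kappa \of \mu_K, & q \of \kappa_2 &= \alpha \hc (\kappa \of T\kappa), \\
 p_0 \of \kappa_0 &= \kappa \of \eta_K, & q_0 \of \kappa_0 &= \alpha_0 \hc \id_K,
\end{align*}
and $S\psi \of \kappa = \kappa \of T\psi$ for every horizontal cell $\psi$.

Define horizontal cells $w_1, \dotsc, w_4$ from $S_3K$ into $S_2K[\mu']$, $S_2K[T\mu]$, $S_2SK$ and $SS_2K$ respectively by
\begin{align*}
 w_1 \of \kappa_3 &= \kappa_2 \of \mu_{TK}, & w_3 \of \kappa_3 &= \alpha\mu' \hc (\kappa_2 \of T^2\kappa), \\
 w_2 \of \kappa_3 &= \kappa_2 \of T\mu_K, & w_4 \of \kappa_3 &= \alpha\,T\mu \hc (\kappa \of T\kappa_2).
\end{align*}
We claim that
\begin{equation}\label{eq:w}
\begin{aligned}
 p[\mu'] \cdot w_1 &= p[T\mu] \cdot w_2, & \qquad q[\mu'] \cdot w_1 &= p_{SK} \cdot w_3, \\
 q[T\mu] \cdot w_2 &= Sp \cdot w_4, & q_{SK} \cdot w_3 &= Sq \cdot w_4.
\end{aligned}
\end{equation}
To see this precompose with $\kappa_3$. The first identity becomes $\kappa \of \mu_K \of \mu_{TK} = \kappa \of \mu_K \of T\mu_K$. Both sides of the second become $\alpha\mu' \hc (\kappa \of T\kappa \of \mu_{TK})$, by the naturality of $\mu$. Both sides of the third become $\alpha\,T\mu \hc (\kappa \of T\kappa \of T\mu_K)$. The sides of the fourth become
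\[
 \alpha\mu' \hc \alpha\,T^2a \hc (\kappa \of T\kappa \of T^2\kappa) \qquad\text{and}\qquad \alpha\,T\mu \hc a\,T\alpha \hc (\kappa \of T\kappa \of T^2\kappa),
\]
which agree by \eqref{eq:algebra}.

Likewise define $v_1, \dotsc, v_4$ from $SK$ into $S_2K[\eta']$, $S_2K[T\eta]$, $S_0SK$ and $SS_0K$ by
\begin{align*}
 v_1 \of \kappa &= \kappa_2 \of \eta_{TK}, & v_3 \of \kappa &= \alpha\eta' \hc (\kappa_0 \of \kappa), \\
 v_2 \of \kappa &= \kappa_2 \of T\eta_K, & v_4 \of \kappa &= \alpha\,T\eta \hc (\kappa \of T\kappa_0).
\end{align*}
Precomposing with $\kappa$ we find
\begin{equation}\label{eq:vs}
\begin{aligned}
 p[\eta'] \cdot v_1 &= \id, & \qquad q[\eta'] \cdot v_1 &= p_{0,SK} \cdot v_3, & \qquad q_{0,SK} \cdot v_3 &= \id, \\
 p[T\eta] \cdot v_2 &= \id, & q[T\eta] \cdot v_2 &= Sp_0 \cdot v_4, & Sq_0 \cdot v_4 &= \id.
\end{aligned}
\end{equation}
Here the first column uses the unit axioms for $T$, the second the naturality of $\eta$, and the third the unit axioms for $A$.

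(a) Both $p$ and $w_1 = (a\mu)^* \hc \rho\mu_{TK}$ are invertible, hence so is $w = p[\mu'] \cdot w_1$. For the cell $\delta_K$ we have $s = \delta_K[\mu']$ and $t = S\delta_K \cdot \delta_K[T\mu]$. By \eqref{eq:w},
\[
 s \cdot w = p_{SK} \cdot w_3 \qquad\text{and}\qquad t \cdot w = S\delta_K \cdot Sp \cdot w_4 = Sq \cdot w_4 = q_{SK} \cdot w_3.
\]
So $(p_{SK}, q_{SK}) \vdash (s,t)$. By the first row of \eqref{eq:vs} we have $s_0 = \delta_K[\eta'] = p_{0,SK} \cdot v_3$ and $t_0 = \id = q_{0,SK} \cdot v_3$, which gives the second axiom. By the second row, $S\delta_{0,K} \cdot \delta_K[T\eta] = S\delta_{0,K} \cdot Sp_0 \cdot v_4 = \id$.

(b) The cells $q$ and $q_0$ are invertible because $T_\hc$, $\alpha$ and $\alpha_0$ are. A pseudofunctor preserves opcartesian cells, so $\kappa_2 \of T^2\kappa$ is opcartesian and $w_3$ is invertible. By \eqref{eq:w},
\begin{align*}
 \omega_K[\mu'] \cdot \omega_{SK} \cdot q_{SK} \cdot w_3 &= \omega_K[\mu'] \cdot q[\mu'] \cdot w_1 = p[\mu'] \cdot w_1, \\
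 \omega_K[T\mu] \cdot S\omega_K \cdot q_{SK} \cdot w_3 &= \omega_K[T\mu] \cdot Sp \cdot w_4 = p[T\mu] \cdot w_2.
\end{align*}
The right-hand sides agree, and cancelling $q_{SK} \cdot w_3$ gives the first identity. By \eqref{eq:vs} we have $\omega_{0,SK} = q[\eta'] \cdot v_1$ and $S\omega_{0,K} = q[T\eta] \cdot v_2$. Composing these with $\omega_K[\eta']$ and $\omega_K[T\eta]$ respectively gives $p[\eta'] \cdot v_1 = \id$ and $p[T\eta] \cdot v_2 = \id$. \qed

\end{document}
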